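\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cf{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Mell}{Mell}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\par\noindent #1: }{\hfill$\Box$\par\medskip}

\title{On the zeroes of weak Mellin transforms\\ of second degree characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeta integral of a non degenerate second degree character on $\RR$ or $\QQ_p$ diverges, but it can be defined in a weak sense. Sauvalle proved that this weak Mellin transform has a functional equation and that its zeroes lie on the line $\Re(s)=\frac12$, and he deduced that the same property on the adeles is equivalent to the Riemann hypothesis. We give a short proof of these results, for all number fields and all Hecke characters, which does not rely on closed formulae for the local transforms. One orthogonality relation handles all the finite places and all characters, ramified or not. One integration by parts handles the infinite places.
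\end{abstract}

\tableofcontents

\section{Introduction}

Since Tate's thesis \cite{Tate}, the completed zeta function $\Lambda(s)=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$ has been viewed as the zeta integral of one particular function on the adeles, namely
$$e^{-\pi x_\infty^2}\prod_p\cf_{\ZZ_p}(x_p).$$
Changing finitely many of the local Schwartz functions multiplies $\Lambda(s)$ by an entire function, and in general the new zeroes have no reason to lie on the critical line.

Sauvalle \cite{Sauvalle} studied what happens when one takes instead the function $\psi(\frac{x^2}2)$, where $\psi$ is the standard additive character. The zeta integral now diverges, but it makes sense after a multiplicative convolution with a test function. The resulting ``weak Mellin transform'' is
$$e^{-\pi is/4}\bigl(2^{1-s}-1+e^{\pi i/4}(2^s-1)\bigr)\,\Lambda(s),$$
and this time all the new zeroes have real part $\frac12$. The main theorem of \cite{Sauvalle} extends this observation to every non degenerate second degree character $f(x)=\psi(\frac a2x^2+bx)$:
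\begin{itemize}
\item On $\RR$ or $\QQ_p$, the weak Mellin transform $\zeta_f(s)$ exists for $\Re(s)>0$, satisfies a functional equation, and has all its zeroes on the line $\Re(s)=\frac12$.
\item On $\AA_\QQ$, the weak Mellin transform $\Xi_f(s)$ exists for $\Re(s)>1$ and has a meromorphic continuation with a functional equation. All its zeroes lie on that line if and only if the Riemann hypothesis holds.
\item Both statements extend to number fields and their completions, and to twists by unitary characters, provided that the quadratic term is hermitian at the complex places and that the transform is not identically zero.
\end{itemize}
These statements are contained in Theorems \ref{thm:fe}, \ref{thm:zeroes} and \ref{thm:global} below.

In \cite[Section 3]{Sauvalle}, the zeroes of $\zeta_f$ are located after $\zeta_f$ has been computed. For an unramified character of a $p$-adic field, the computation depends on the parity of the valuation of $a$ and ends with a count of sign changes. Ramified characters need a second computation, with Gauss sums and cosets of the conductor. On $\RR$ and on $\CC$, further computations lead to confluent hypergeometric functions. The purpose of this paper is to show that none of these formulae is needed.

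The new ingredient concerns the finite places. There $\zeta_f$ is the Mellin transform of a Schwartz function $\theta$, an average of $f$ over the units. We show that $\theta$ is orthogonal to every function $h$ of the same type which is supported, together with its suitably rescaled Fourier transform, in a smaller ball than $\theta$. On the other hand, a zero off the critical line and its mirror image would allow us to write
$$\theta=(U-z)^*(U-z)h$$
with such an $h$, where $U$ is the unitary dilation by a uniformizer. This gives $\langle\theta,h\rangle=\norm{(U-z)h}^2>0$, a contradiction.

The last step is the classical way of locating the zeroes of orthogonal polynomials. The version relevant here is that of para-orthogonal polynomials on the unit circle, due to Jones, Nj\aa stad and Thron \cite{JNT}. Bump, Choi, Kurlberg and Vaaler \cite{BCKV} used orthogonal polynomials to prove the ``local Riemann hypothesis'' of Bump and Ng \cite{BN} for Hermite functions, and Olofsson \cite{Olofsson} used them over $\CC$. The $p$-adic analogue of that result, for odd $p$, was proved by Kurlberg \cite{Kurlberg} through explicit formulae; see also \cite{Srednicki}.

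Several ideas of \cite{Sauvalle} are kept. The functional equations come from those of Tate and Weil, once it is known that smoothing $f$ gives a Schwartz function, a fact for which we give a shorter proof. The average $\theta$ is also used there. At the infinite places we use Sauvalle's complex deformation of $a$ and the Sturm--Liouville argument on a ball which he applies to $\RR^n$ in his last theorem, and we read everything that this argument requires from a single Gaussian integral. No result of \cite{Sauvalle} is assumed in the proofs: we quote only Tate's functional equations and Weil's formula for the Fourier transform of $f$. We do not consider the generalizations to vector spaces given in \cite[Section 5]{Sauvalle}.

\section*{Notations}

The letter $K$ denotes $\RR$, $\CC$ or a $p$-adic field, that is, a finite extension of $\QQ_p$. The letter $F$ denotes a number field, and $G$ stands for either $K$ or the adele ring $\AA_F$. On $G$ we use Tate's additive character $\psi$, the self-dual measure $dx$, the module $\abs x$, and the Fourier transform
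$$\hat g(y)=\int_G g(x)\psi(xy)\,dx,$$
extended to tempered distributions.

If $K$ is $\RR$ or $\CC$, we identify it with $\RR^d$, $d=1$ or $2$, and write $\norm x$ for the euclidean norm, so that $\abs x=\norm x^d$. We put $d^\times x=dx/\abs x$. If $K$ is $p$-adic, $\cO$ is its ring of integers, $\varpi$ is a uniformizer and $q=\abs\varpi^{-1}$. An \emph{ideal} is a set $\varpi^n\cO$ with $n\in\ZZ$, and ``smooth'' means locally constant. We give $\cO^\times$ measure $1$ for $d^\times x$. This differs from the normalization of \cite{Sauvalle} by a positive constant, which affects neither zeroes nor functional equations.

Multiplicative characters $\chi$ are always unitary, and on $\AA_F^\times$ they are trivial on $F^\times$. A character of $K^\times$ is unramified if it is trivial on $\{\abs u=1\}$, that is, if it has the form $\abs x^{i\tau}$. We write
$$\Mell(g,s,\chi)=\int_{G^\times}g(x)\chi(x)\abs x^s\,d^\times x .$$

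On $K$, we write $L(s,\chi)$ for the usual local factor. It is a gamma factor on $\RR$ and $\CC$. On a $p$-adic field it is $(1-\chi(\varpi)q^{-s})^{-1}$ if $\chi$ is unramified and $1$ otherwise. It never vanishes, has no pole in $\Re(s)>0$, and satisfies $\overline{L(\bar s,\chi)}=L(s,\bar\chi)$. On $\AA_F$, we write $\Lambda(s,\chi)=\prod_vL(s,\chi_v)$, the product being over all places. The zeroes of $\Lambda$ are the non trivial zeroes of the Hecke $L$-function of $\chi$. For the next two propositions, see \cite{Tate} or \cite[Section 3.1]{Bump}.

\begin{prop}[Tate, local theory]\label{tatelocal}
Let $g$ be a Schwartz function on $K$. Then $\Mell(g,s,\chi)$ converges absolutely for $\Re(s)>0$, its quotient by $L(s,\chi)$ extends to an entire function, and
$$\Mell(g,s,\chi)=\rho(s,\chi)\Mell(\hat g,1-s,\bar\chi).$$
The factor $\rho$ is independent of $g$, and $\rho(s,\chi)L(1-s,\bar\chi)/L(s,\chi)$ is entire and has no zero.
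\end{prop}

\begin{prop}[Tate, global theory]\label{tateglobal}
Let $g$ be a Schwartz function on $\AA_F$. Then $\Mell(g,s,\chi)$ and $\Lambda(s,\chi)$ converge absolutely for $\Re(s)>1$ and extend meromorphically to $\CC$, with poles only where $\chi(x)\abs x^s$ is the character $1$ or $\abs x$. Moreover $\Mell(g,s,\chi)=\Mell(\hat g,1-s,\bar\chi)$.
\end{prop}

\section{Second degree characters and Weil's formula}

A non degenerate second degree character on $G$ is a continuous function $f$ of modulus one such that
\begin{equation}\label{sdc}
f(x+y)=f(x)f(y)\psi(x\alpha(y)),
\end{equation}
where $\alpha$ is an automorphism of the topological additive group $G$. The quotient of $f$ by $\psi(\frac12x\alpha(x))$ is an additive character, so that
\begin{equation}\label{shape}
f(x)=\psi\bigl(\tfrac12x\alpha(x)+bx\bigr)
\end{equation}
for some $b\in G$. In particular $f$ is smooth.

\begin{prop}[Weil {\cite[Th\'eor\`eme 2]{Weil}}]\label{weil}
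There is a constant $\gamma_f$ of modulus one such that $\hat f=\gamma_f\abs\alpha^{-1/2}\,\bar f\circ\alpha^{-1}$, where $\abs\alpha$ is the module of $\alpha$.
\end{prop}

Thus $\hat f$ is again, up to a non zero constant, a non degenerate second degree character.

\begin{definition}
A second degree character on $K$ is \emph{admissible} if it has the form
$$f(x)=\psi\bigl(\tfrac a2xx^\sigma+bx\bigr),\qquad a=a^\sigma\neq0,\quad b\in K,$$
where $\sigma$ is a continuous field automorphism of $K$ with $\sigma^2=1$, and $\sigma$ is the complex conjugation if $K=\CC$.
\end{definition}

The characters whose zeroes are shown to lie on the critical line in \cite[Section 3]{Sauvalle} are of this type, with $\sigma=1$ when $K\ne\CC$. On $\RR$ and $\QQ_p$, a continuous additive map is linear, so every non degenerate second degree character is admissible with $\sigma=1$.

Since $\psi(x^\sigma)=\psi(x)$, an admissible $f$ satisfies \eqref{sdc} with $\alpha(y)=ay^\sigma$. Put $c=ab/b^\sigma$, or $c=a$ if $b=0$. Then $\abs c=\abs a=\abs\alpha$ and $f(y^\sigma/a)=f(y/c)$, so Weil's formula reads
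\begin{equation}\label{selfdual}
\hat f(y)=\gamma_f\abs c^{-1/2}\,\overline{f(y/c)} .
\end{equation}
A reader interested only in $\RR$ and $\QQ_p$ may take $\sigma=1$ and $c=a$ throughout.

\section{The weak Mellin transform on a locally compact field}

\subsection{Definition}\label{sec:def}

This subsection applies to $G=K$ and to $G=\AA_F$. A test function is an element $\phi$ of $C_c^\infty(G^\times)$. If $f$ is bounded and continuous on $G$, we put
$$\phi\star f(x)=\int_{G^\times}\phi(t)f(x/t)\,d^\times t\qquad(x\in G).$$

\begin{definition}[\cite{Sauvalle}]
A number $M$ is the weak Mellin transform of $f$ at $(s,\chi)$ if, for every test function $\phi$, the integral $\Mell(\phi\star f,s,\chi)$ converges absolutely and equals $M\cdot\Mell(\phi,s,\chi)$. We write $M=\zeta_f(s,\chi)$ on $K$ and $M=\Xi_f(s,\chi)$ on $\AA_F$.
\end{definition}

To prove that $M$ exists, it is enough to check the absolute convergence. Indeed, the identity $\phi_0\star(\phi\star f)=\phi\star(\phi_0\star f)$ then gives
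$$\Mell(\phi_0)\Mell(\phi\star f)=\Mell(\phi)\Mell(\phi_0\star f),$$
and we can choose $\phi_0$ with $\Mell(\phi_0,s,\chi)\ne0$.

Put $\phi^*(t)=\abs t^{-1}\phi(1/t)$. The Fourier transform of $f(x/t)$ is $\abs t\hat f(ty)$. For a non degenerate second degree character $f$, Fubini's theorem and the substitution $t\mapsto1/t$ therefore give
\begin{equation}\label{star}
\widehat{\phi\star f}=\phi^*\star\hat f,\qquad \Mell(\phi^*,1-s,\bar\chi)=\Mell(\phi,s,\chi),
\end{equation}
the first equality being one of tempered distributions.

\subsection{Existence and functional equation}

\begin{prop}\label{schwartz}
Let $f$ be a non degenerate second degree character on $K$. For every test function $\phi$, the function $g=\phi\star f$ belongs to the Schwartz space.
\end{prop}

\begin{proof}
The functions $f$ and $\hat f$ are smooth and bounded, hence so are $g$ and $\hat g=\phi^*\star\hat f$. We deduce the decay of $g$ from the regularity of $\hat g$.

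If $K$ is $p$-adic, $\hat g$ is constant on some ideal $I$. Like $\phi^*$, it is invariant under multiplication by $1+\varpi^n\cO$ for some $n\ge1$. So it is invariant under translation by $\varpi^nI$, and $g$ has compact support.

If $K$ is $\RR$ or $\CC$, write $\hat g(y)=\int\phi^*(y/t)\hat f(t)\,d^\times t$ for $y\neq0$. Here $t$ ranges over a set of fixed measure, on which $\norm t$ is comparable to $\norm y$. Differentiating $\phi^*$, we see that the derivatives of order $n$ of $\hat g$ are $O(\norm y^{-n})$. For any polynomial $Q$, all derivatives of $Q\hat g$ of large enough order are then integrable. By Fourier inversion, every derivative of $g$ decreases rapidly.
\end{proof}

Remark: on $\RR$ and $\CC$, each of these bounds involves only finitely many derivatives of $\phi$. Hence, for $\phi$ supported in a fixed compact set and for each $N$, there are constants $A$ and $m$ such that
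\begin{equation}\label{uniform}
\abs{\phi\star f(x)}\le A\,\norm\phi_{C^m}\,(1+\norm x)^{-N}.
\end{equation}

\begin{theorem}\label{thm:fe}
Let $f$ be a non degenerate second degree character on $K$. Then $\zeta_f(s,\chi)$ exists for $\Re(s)>0$, the quotient
$$P_f(s,\chi)=\zeta_f(s,\chi)/L(s,\chi)$$
extends to an entire function, and
\begin{equation}\label{fe1}
\zeta_f(s,\chi)=\rho(s,\chi)\,\zeta_{\hat f}(1-s,\bar\chi).
\end{equation}
For the trivial character, $P_f(s,1)$ is non zero at $s=0$ and $s=1$. If $f$ is admissible, then
\begin{equation}\label{fe2}
\zeta_f(s,\chi)=\gamma_f\,\rho(s,\chi)\,\abs c^{\frac12-s}\,\bar\chi(c)\,\overline{\zeta_f(1-\bar s,\chi)},
\end{equation}
and the set of zeroes of $P_f(s,\chi)$ is stable under $s\mapsto1-\bar s$.
\end{theorem}

\begin{proof}
Existence follows from Proposition \ref{schwartz}. For any $s_0\in\CC$, there is a test function $\phi$ whose Mellin transform, an entire function, is non zero at $s_0$. Applying Proposition \ref{tatelocal} to $\phi\star f$ and using \eqref{star}, we find that $P_f$ is holomorphic at $s_0$ and that \eqref{fe1} holds.

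Write $\abs x\,d^\times x=\kappa\,dx$. By \eqref{star},
$$\Mell(\phi\star f,1,1)=\kappa\,(\phi^*\star\hat f)(0)=\kappa\hat f(0)\Mell(\phi,1,1),$$
so $P_f(1,1)\neq0$. Equation \eqref{fe1} says that $P_f(s,\chi)$ is the product of $P_{\hat f}(1-s,\bar\chi)$ and an entire function without zeroes. The same result for $\hat f$ thus gives $P_f(0,1)\ne0$.

If $f$ is admissible, a change of variable and a complex conjugation turn \eqref{selfdual} into
$$\zeta_{\hat f}(1-s,\bar\chi)=\gamma_f\abs c^{\frac12-s}\bar\chi(c)\,\overline{\zeta_f(1-\bar s,\chi)}.$$
This proves \eqref{fe2}. Dividing by $L(1-s,\bar\chi)$ gives the same relation between $P_{\hat f}$ and $P_f$, and the symmetry of the zeroes follows.
\end{proof}

\subsection{The zeroes of $\zeta_f(s,\chi)$}

\begin{theorem}\label{thm:zeroes}
Let $f$ be an admissible second degree character on $K$, and suppose that $\zeta_f(s,\chi)$ is not identically zero in $s$. Then every zero of $P_f(s,\chi)$, and therefore every zero of $\zeta_f(s,\chi)$, has real part $\frac12$.
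\end{theorem}

Remark: the hypothesis always holds when $\chi$ is unramified, because $P_f(1,1)\ne0$. It cannot be dropped in general, since $\zeta_f=0$ when $b=0$ and $\chi(-1)=-1$.

\subsubsection{$p$-adic fields}

Let $\cS_\chi$ be the space of Schwartz functions $h$ on $K$ such that $h(ux)=\bar\chi(u)h(x)$ for $u\in\cO^\times$, and write $\langle g,h\rangle=\int_Kg\bar h\,dx$. The test function $\phi=\bar\chi\cf_{\cO^\times}$ satisfies $\Mell(\phi,s,\chi)=1$. Hence $\zeta_f(s,\chi)=\Mell(\theta,s,\chi)$, where
$$\theta(x)=\phi\star f(x)=\int_{\cO^\times}f(ux)\chi(u)\,d^\times u$$
is an element of $\cS_\chi$. We use two operators on $\cS_\chi$:
$$Uh(x)=q^{1/2}h(x/\varpi),\qquad Jh(x)=\gamma_f\abs c^{1/2}\,\overline{\hat h(cx)}.$$
The first is unitary, the second is antilinear, and $JU=U^{-1}J$. Averaging \eqref{selfdual} over the units gives $J\theta=\theta$.

The following proposition is the orthogonality relation announced in the introduction.

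\begin{prop}\label{ortho}
Let $h\in\cS_\chi$, and suppose that $h$ and $Jh$ are supported in an ideal $I$. If $\langle\theta,h\rangle\neq0$, then $\theta$ is supported in $I$.
\end{prop}

\begin{proof}
Let $I'$ be the ideal of all $y$ such that $\psi(aIy)=1$. Since $\sigma$ preserves the absolute value, it preserves $I'$. Since $\hat h$ is supported in $cI=aI$, the function $h$ is invariant under translation by $I'$. As $h$ is non zero and supported in $I$, we have $I'\subset I$.

For $y\in I'$ and $t\in I$, equation \eqref{sdc} gives $f(t+y)=f(t)f(y)$. Translating the variable of integration by $y$, we get
$$\langle f,h\rangle=f(y)\langle f,h\rangle .$$
But $\langle f,h\rangle=\langle\theta,h\rangle\ne0$, because $h\in\cS_\chi$. Thus $f=1$ on $I'$.

Now fix $x\notin I$. For $y\in I'$, the element $w=1+y/x$ is a unit. For $t\in I$ we have $wt-t=(t/x)y\in I'$, so $h(wt)=h(t)$. This forces $\chi(w)=1$. Using \eqref{sdc} and $f(uy)=1$, we obtain
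$$\theta(x)=\theta(wx)=\theta(x+y)=\int_{\cO^\times}f(ux)\,\psi(auu^\sigma xy^\sigma)\,\chi(u)\,d^\times u .$$
Since $uu^\sigma x\notin I$, the character $y\mapsto\psi(auu^\sigma xy^\sigma)$ is non trivial on $I'$. Averaging over $y\in I'$ gives $\theta(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeroes} for $p$-adic fields]
The space $\cS_\chi$ is spanned by the dilates $U^ne$, $n\in\ZZ$, of one function $e$ with $\Mell(e,s,\chi)=L(s,\chi)$: take $e=\cf_\cO$ if $\chi$ is unramified and $e=\bar\chi\cf_{\cO^\times}$ otherwise. So $\theta=R(U)e$ for a Laurent polynomial $R$. The operator $U$ multiplies Mellin transforms by $X=\chi(\varpi)q^{\frac12-s}$, so that $P_f(s,\chi)=R(X)$. The critical line corresponds to $\abs X=1$, and the symmetry $s\mapsto1-\bar s$ to $X\mapsto1/\bar X$.

Suppose that $R$ has a root $z\in\CC^\times$ with $\abs z\ne1$. By Theorem \ref{thm:fe}, $1/\bar z$ is a second root, so $R$ is divisible by $(X^{-1}-\bar z)(X-z)$. This means that $\theta=Th$ for some $h\in\cS_\chi$, where
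$$T=(U-z)^*(U-z)=1+\abs z^2-\bar zU-zU^{-1}.$$
Since $\theta\ne0$, we have
$$\langle\theta,h\rangle=\norm{(U-z)h}^2>0 .$$
The operator $T$ commutes with $J$, so we also have $\theta=J\theta=T(Jh)$.

For a non zero $g\in\cS_\chi$, let $r(g)$ be the largest value of $\abs x$ on the support of $g$. Then $r(U^{\pm1}g)=q^{\mp1}r(g)$, and so $r(Tg)=q\,r(g)$. It follows that $r(h)=r(Jh)=r(\theta)/q$. Thus $h$ and $Jh$ are supported in an ideal which does not contain the support of $\theta$. This contradicts Proposition \ref{ortho}.
\end{proof}

\subsubsection{The fields $\RR$ and $\CC$}

On $K=\RR^d$, an admissible character has the form
$$f(x)=e^{-\lambda_0\norm x^2+i\beta_0\cdot x},\qquad\lambda_0\in i\RR^\times,\quad\beta_0\in\RR^d .$$
Fix $s$ with $\Re(s)>0$ and put $\omega(x)=\chi(x)\abs x^s$. Then $\omega(rx)=r^\nu\omega(x)$ for $r>0$, with $\Re(\nu)=d\,\Re(s)$. The Gaussian integral
$$Z_\lambda(\beta)=\int_{K^\times}e^{-\lambda\norm x^2+i\beta\cdot x}\,\omega(x)\,d^\times x$$
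is holomorphic for $\Re(\lambda)>0$ and $\beta\in\CC^d$. A change of scale gives
\begin{equation}\label{scale}
Z_\lambda(\beta)=\lambda^{-\nu/2}Z_1(\lambda^{-1/2}\beta)
\end{equation}
for $\lambda>0$. This formula continues $Z_\lambda(\beta)$ holomorphically to all $\lambda\notin(-\infty,0]$, and in particular to $\lambda_0$.

\begin{prop}\label{gauss}
The entire function $Z=Z_{\lambda_0}$ is not identically zero, and $\zeta_f(s,\chi)=Z(\beta_0)$. For $\beta\in K$ and $u\in K$ with $\abs u=1$, we have
\begin{equation}\label{pde}
Z(u\beta)=\chi(u)Z(\beta),\qquad 2\lambda_0\,\Delta Z+\beta\cdot\nabla Z+\nu Z=0 .
\end{equation}
\end{prop}

\begin{proof}
The function $Z_1$ is the Fourier transform of a non zero integrable function, so $Z\neq0$ by \eqref{scale}. For a test function $\phi$ and $\varepsilon>0$, Fubini's theorem gives
$$\int_{K^\times}\phi\star f(x)\,e^{-\varepsilon\norm x^2}\omega(x)\,d^\times x=\int_{K^\times}\phi(t)\,\omega(t)\,Z_{\lambda_0+\varepsilon\norm t^2}(\beta_0)\,d^\times t .$$
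As $\phi\star f$ is a Schwartz function and $\phi$ has compact support, we can let $\varepsilon\to0$ on both sides. We get $\zeta_f(s,\chi)=Z(\beta_0)$.

Let $\Re(\lambda)>0$. The substitution $x\mapsto ux$ gives $Z_\lambda(u\beta)=\chi(u)Z_\lambda(\beta)$. The function $g(x)=e^{-\lambda\norm x^2+i\beta\cdot x}$ satisfies $x\cdot\nabla_xg=(2\lambda\Delta_\beta+\beta\cdot\nabla_\beta)g$. Differentiating the identity $\int g(rx)\omega(x)\,d^\times x=r^{-\nu}Z_\lambda(\beta)$ at $r=1$, we get $(2\lambda\Delta+\beta\cdot\nabla)Z_\lambda=-\nu Z_\lambda$. Both relations extend to $\lambda=\lambda_0$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeroes} for $\RR$ and $\CC$]
The zeroes of $P_f$ are symmetric about the critical line, and $L(s,\chi)$ has no pole to the right of it. It is therefore enough to show that $Z(\beta_0)\neq0$ when $\Re(s)>\frac12$.

Suppose first that $\beta_0=0$. If $\chi$ were ramified, \eqref{pde} would give $Z(0)=0$ for every $s$, which is excluded. So $\chi$ is unramified, and polar coordinates show that $Z_1(0)$, hence $Z(0)$, is a non zero multiple of $\Gamma(\nu/2)$.

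Suppose now that $\beta_0\ne0$ and $Z(\beta_0)=0$. By \eqref{pde}, $Z$ vanishes on the boundary of the ball $B=\{\beta\in\RR^d:\norm\beta\le\norm{\beta_0}\}$. Integration by parts then gives
$$\int_B\bar Z\,\Delta Z=-\int_B\norm{\nabla Z}^2,\qquad
\Re\int_B\bar Z\,(\beta\cdot\nabla Z)=\frac12\int_B\beta\cdot\nabla\abs Z^2=-\frac d2\int_B\abs Z^2 .$$
Multiply the differential equation by $\bar Z$, integrate over $B$ and take real parts. As $\lambda_0$ is purely imaginary, what remains is
$$d\,\bigl(\Re(s)-\tfrac12\bigr)\int_B\abs Z^2=0 .$$
This is impossible, because a non zero entire function cannot vanish on all of $B$.
\end{proof}

\section{The weak Mellin transform on an adele ring}

\subsection{Factorizable characters}

Let $f$ be a non degenerate second degree character on $\AA_F$ which is \emph{factorizable}, meaning that $f(x)=\prod_vf_v(x_v)$. Equivalently, $\alpha$ acts place by place. Each $f_v$ is then non degenerate. On $\AA_\QQ$ this condition is automatic. Indeed, for $v\neq v'$ there are rational numbers tending to $0$ in $\QQ_v$ and to $1$ in $\QQ_{v'}$, so every continuous additive map from $\QQ_v$ to $\QQ_{v'}$ is zero.

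\begin{prop}\label{almostall}
For almost all finite places $v$, we have $\cf_{\cO_v^\times}\star f_v=\cf_{\cO_v}$ and $P_{f_v}(s,\chi_v)=1$.
\end{prop}

\begin{proof}
By \eqref{shape} and the continuity of $\alpha$ and $\alpha^{-1}$, the functions $f$ and $f\circ\alpha^{-1}$ are equal to $1$ on an open subgroup of the finite adeles. So for almost all $v$, the functions $f_v$ and $\hat f_v$ are constant on $\cO_v$, the group $\cO_v$ is its own annihilator for $\psi_v$, and $\chi_v$ is unramified.

For such a $v$, the function $\theta_v=\cf_{\cO_v^\times}\star f_v$ equals $1$ on $\cO_v$. Its Fourier transform $\cf_{\cO_v^\times}\star\hat f_v$ is constant on $\cO_v$ and depends only on the absolute value, so it is invariant under translation by $\cO_v$. Hence $\theta_v$ vanishes outside $\cO_v$. Finally, $\zeta_{f_v}(s,\chi_v)=\Mell(\cf_{\cO_v},s,\chi_v)=L(s,\chi_v)$.
\end{proof}

\subsection{The function $\Xi_f$ and Hecke $L$-functions}

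\begin{theorem}\label{thm:global}
Let $f$ be a factorizable non degenerate second degree character on $\AA_F$, and let $\chi$ be a unitary Hecke character.
\begin{enumerate}
\item The weak Mellin transform $\Xi_f(s,\chi)$ exists for $\Re(s)>1$, and
\begin{equation}\label{euler}
\Xi_f(s,\chi)=\prod_v\zeta_{f_v}(s,\chi_v)=\Lambda(s,\chi)\prod_vP_{f_v}(s,\chi_v).
\end{equation}
It extends meromorphically to $\CC$, with the same poles as $\Lambda(s,\chi)$, and satisfies $\Xi_f(s,\chi)=\Xi_{\hat f}(1-s,\bar\chi)$. Its zeroes are those of $\Lambda(s,\chi)$ together with those of the functions $P_{f_v}(s,\chi_v)$.
\item Suppose that every $f_v$ is admissible, and let $c$ be the idele $(c_v)$. Then
$$\Xi_f(s,\chi)=\gamma_f\abs c^{\frac12-s}\bar\chi(c)\,\overline{\Xi_f(1-\bar s,\chi)} .$$
If $\Xi_f(s,\chi)$ is not identically zero, then all its zeroes lie on the line $\Re(s)=\frac12$ if and only if the Hecke $L$-function of $\chi$ satisfies the Riemann hypothesis.
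\end{enumerate}
In particular, for every non degenerate second degree character $f$ on $\AA_\QQ$, the Riemann hypothesis holds if and only if all the zeroes of $\Xi_f(s,1)$ have real part $\frac12$.
\end{theorem}

\begin{proof}
A test function on $\AA_F^\times$ is a finite sum of products $\phi=\phi_\infty\prod_{v\nmid\infty}\phi_v$, where $\phi_\infty$ is a test function on $\prod_{v\mid\infty}F_v^\times$ and $\phi_v=\cf_{\cO_v^\times}$ for almost all $v$. For such a product,
$$\phi\star f=(\phi_\infty\star f_\infty)\prod_{v\nmid\infty}\phi_v\star f_v .$$
The first factor decreases rapidly, as we see by applying \eqref{uniform} to one archimedean variable after the other. The remaining product is a Schwartz function on the finite adeles, by Propositions \ref{schwartz} and \ref{almostall}. So $\Mell(\phi\star f,s,\chi)$ converges absolutely for $\Re(s)>1$, and $\Xi_f$ exists by Section \ref{sec:def}.

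Now let $\phi_\infty$ also be a product of local test functions, so that $\phi\star f$ is a factorizable Schwartz function. Factoring its Mellin transform gives \eqref{euler}. Almost all the $P_{f_v}$ are equal to $1$ and the others are entire, so \eqref{euler} continues $\Xi_f$ to $\CC$. Proposition \ref{tateglobal} and \eqref{star} give the relation between $\Xi_f$ and $\Xi_{\hat f}$. At a pole of $\Lambda(s,\chi)$, the character $\chi(x)\abs x^s$ is $1$ or $\abs x$, so no $P_{f_v}$ vanishes there, by Theorem \ref{thm:fe}. Hence no cancellation occurs in \eqref{euler}, and the first part is proved.

If every $f_v$ is admissible, Weil's formula on $\AA_F$ takes the form \eqref{selfdual}, and the functional equation follows as in Theorem \ref{thm:fe}. If $\Xi_f$ is not identically zero, then no $\zeta_{f_v}$ is identically zero, and Theorem \ref{thm:zeroes} puts the zeroes of every $P_{f_v}$ on the critical line. Off this line, $\Xi_f$ and $\Lambda$ therefore have the same zeroes.

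For the last assertion, recall that on $\AA_\QQ$ the character $f$ is factorizable with admissible components, and that $\Xi_f(s,1)$ is not identically zero since it has a pole at $s=1$.
\end{proof}

Remark: the functions $P_{f_v}$ and $\zeta_{f_v}$ have the same zeroes in $\Re(s)>0$, and by Theorem \ref{thm:zeroes} they have the same zeroes everywhere when $f_v$ is admissible. In these cases the first part says that the zeroes of $\Xi_f$ are the non trivial zeroes of the $L$-function together with the zeroes of the $\zeta_{f_v}$, which is how the result is stated in \cite[Theorem 4]{Sauvalle}. In the remaining case one has to use $P_{f_v}$. For example, take $F=\QQ(i)$, $\chi=1$ and $f(x)=\psi(\frac{x^2}2)$. The factor at the complex place, computed in \cite{Sauvalle}, is $\pi^{1-s}\Gamma(\frac s2)/\Gamma(1-\frac s2)$. So $\Xi_f$ vanishes at $s=2$, and hence at $s=-1$, where neither $\Lambda$ nor any $\zeta_{f_v}$ vanishes.

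\end{document}
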